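\documentclass[10pt]{article}

\usepackage{geometry, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Db}{\overline{D}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\Conv}{\textnormal{Conv}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\Spec}{\textnormal{Spec}}
\newcommand{\dv}{\textnormal{div}}

\begin{document}

\title{Skolem problems over Pr\"ufer domains of dimension one}
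\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a Pr\"ufer domain of dimension one, for example any Dedekind domain, and let $\Db$ be its integral closure in an algebraic closure of its quotient field. Rumely's local-global principle for points with coordinates in $\Db$ holds for $D=\Z$, but it fails for $\C[X]$ and for some Dedekind domains between $\Z[X]$ and $\Q[X]$. We determine the exact obstruction, for every $D$. A smooth connected quasi-projective variety has an integral point over $\Db$ if and only if some class of zero-cycles is, at each valuation, an average of local integral points. We also prove a version with splitting conditions, which extends a theorem of Moret-Bailly. The proofs rest on a geometric result: finitely many equivalent effective zero-cycles have multiples which belong to a single pencil. In particular, two points of a smooth projective variety are rationally equivalent up to torsion if and only if they are the images of two points of a smooth curve whose difference is torsion in its Jacobian.
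\end{abstract}
\medskip
\noindent{\small \textbf{Keywords}: Pr\"ufer domain, Valuation overrings, Local-global principle, Skolem problem, Zero-cycle, Suslin homology.}

\section{Introduction}

Let $D$ be a Pr\"ufer domain with quotient field $K$, let $\Kb$ be an algebraic closure of $K$ and let $\Db$ be the integral closure of $D$ in $\Kb$. Then $\Db$ is the intersection of the set $\WW$ of valuation domains of $\Kb$ which contain $D$. A \emph{Skolem problem} asks whether a system of equations which defines an irreducible variety over $\Kb$, and which is solvable in each $W\in\WW$, is solvable in $\Db$. For $D=\Z$ the answer is always positive. This is the local-global principle of Rumely \cite{Rum}, which Cantor and Roquette had proved for unirational varieties \cite{CR}. Moret-Bailly \cite{MB} proved it for the excellent Dedekind domains which satisfy his condition (T): the residue fields are algebraic over finite fields, and the integral closure of $D$ in each finite extension of $K$ has torsion class group. Over global fields he also prescribed the splitting of finitely many places. Gabber, Liu and Lorenzini \cite{GLL} removed the assumption of excellence.

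Without (T) the principle fails. A non-torsion ideal class gives a counterexample, and Raynaud found one over the local ring $\overline{\Q}[X]_{(X)}$ (see \cite[Introduction]{GLL} and \cite{vdDM}). It also fails over rings which are close to $\Z$. For a prime $p$ and $\alpha\in\overline{\Z_p}$, Peruginelli \cite{Per} studied the valuation domain
$$W_{p,\alpha}=\{\varphi\in\Q(X)\mid\varphi(\alpha)\in\overline{\Z_p}\},$$
which has finite residue field, and has rank one exactly when $\alpha$ is transcendental over $\Q$. He showed that the Pr\"ufer domains of Loper and Werner \cite{LW} are intersections of $\Q[X]$ with such valuation domains. Many Dedekind domains arise in this way, and their class groups need not be torsion \cite{EH,PerDed}.

We solve Skolem problems over all Pr\"ufer domains of dimension one, in any characteristic. Let $Y$ be a smooth connected quasi-projective variety over $\Kb$, and let $H(Y)$ be the Suslin homology group of zero-cycles of $Y$ with rational coefficients. When $Y$ is projective, this is the Chow group $CH_0(Y)\otimes\Q$. For a set $\Omega$ of points of $Y$, let $\Conv(\Omega)\subset H(Y)$ be the set of rational convex combinations of the classes of these points. If $\Omega_W$ is the set of $W$-integral points of a model of $Y$, our main result (Theorem \ref{main}) is the equality
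\begin{equation}\label{formula}
\Conv\Big(\bigcap_{W\in\WW}\Omega_W\Big)=\bigcap_{W\in\WW}\Conv(\Omega_W).
\end{equation}
Thus there is a point over $\Db$ if and only if the local convex hulls have a common element. In particular, if $H(Y)=\Q$, then Rumely's principle holds for $Y$ over every Dedekind domain. This applies to rationally connected projective varieties and to homogeneous spaces of semisimple groups. For a complex variety the converse is also true: the principle holds over $\C[X]$ only if $H(Y)=\Q$ (Corollary \ref{complex}).

When $Y$ is a curve, $H(Y)$ comes from a generalized Jacobian, and for Dedekind domains (\ref{formula}) is implicit in the method of \cite{MB}. Under condition (T) one reduces to this case by choosing a curve with local integral points everywhere. In general this reduction breaks down, because cycles which are equivalent on $Y$ need not be equivalent on a curve through them. The main work is to construct a curve on which they remain equivalent.

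This construction occupies the second section (Theorem \ref{pencil}). It also gives a description of rational equivalence by torsion points on Jacobians (Corollary \ref{torsion}). In the third section we prove (\ref{formula}). We use the domains $W_{p,\alpha}$ to show that convex hulls cannot be replaced by affine spans, and that the theorem fails in dimension two (Remarks \ref{convexity} and \ref{dimension two}). In the fourth section, for Dedekind domains of characteristic zero, we prescribe the splitting of finitely many primes whose residue fields are not formally real (Theorem \ref{split}).

\section{Zero-cycles in a single pencil}

A variety over a field $k$ is a reduced separated $k$-scheme of finite type. Its points are its points with values in an algebraic closure $\kb$. We write $t$ for the coordinate on $\A^1$.

\begin{Def}
A \emph{pencil} on a variety $Y$ is a triple $(\Gamma,g,\varphi)$, where $\Gamma$ is a smooth curve, possibly disconnected, $g:\Gamma\to\A^1$ is a finite morphism and $\varphi:\Gamma\to Y$ is a morphism. Its \emph{member} at $a\in\kb$ is the zero-cycle $\varphi_*g^*(a)$. We denote by $H(Y)$ the $\Q$-vector space with basis $Y(\kb)$, modulo the differences of two members of a pencil defined over $\kb$.
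\end{Def}

Thus $H(Y)$ is the group $H_0(Y_{\kb})\otimes\Q$ of \cite{SV}, and it equals $CH_0(Y_{\kb})\otimes\Q$ if $Y$ is projective. The degree of a cycle depends only on its class. We write $H(Y)=\Q$ when all points have the same class.

Until the end of the proof of Theorem \ref{pencil}, $k$ is an infinite perfect field, $G=\Gal(\kb/k)$, and $Y$ is a smooth, geometrically connected, quasi-projective variety over $k$. We fix distinct non-zero effective zero-cycles $z_1,\ldots,z_r$ on $Y_{\kb}$, with integer coefficients, which are permuted by $G$ and have the same class in $H(Y)$. A \emph{marking} is a sequence of distinct elements $a_1,\ldots,a_r\in\kb$ such that $\sigma(z_i)=z_j$ implies $\sigma(a_i)=a_j$, for $\sigma\in G$. Markings exist by the primitive element theorem, since $k$ is infinite.

We first allow negative multiplicities. A \emph{weighted pencil} is a pencil $(\Gamma,g,\varphi)$ with $g$ generically \'etale, together with a locally constant function $w:\Gamma\to\Z$. Its member at $a$ is $\varphi_*(w\cdot g^*(a))$. Weighted pencils can be added and subtracted by taking disjoint unions. Each zero-cycle gives a constant weighted pencil over $\kb$.

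A weighted pencil can also be pulled back by a non-constant polynomial $\tau:\A^1\to\A^1$. The fibre product $\Gamma\times_{\A^1}\A^1$ is finite, flat and generically \'etale over $\A^1$, so it is reduced, and we take its normalization. Normalization does not change the push-forward of a fibre. Hence the member at $a$ of the pull-back is the member at $\tau(a)$ of the original pencil.

\begin{Lem}\label{weighted}
For each marking there exist an integer $\mu\geq1$ and a weighted pencil over $k$ whose member at $a_i$ is $\mu z_i$, for $i=1,\ldots,r$.
\end{Lem}
\begin{proof}
We work first over $\kb$. In characteristic $p$, if $\Gamma$ is connected and $g$ is inseparable, then $g=g_1^p$ with $g_1:\Gamma\to\A^1$ finite, and $g^*(a)=p\,g_1^*(a^{1/p})$. So generically \'etale pencils suffice to define $H(Y)$. By an affine change of $t$, any two members can be placed at $0$ and $1$. Hence there are $\mu\geq1$ and weighted pencils $\mathcal{Z}_i$ whose members satisfy $\mathcal{Z}_i(1)-\mathcal{Z}_i(0)=\mu(z_i-z_1)$. Choose non-constant polynomials $\tau_i$ with $\tau_i(a_i)=1$ and $\tau_i(a_j)=0$ for $j\neq i$. The weighted pencil
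$$\mu z_1+\sum_{i=1}^r\big(\tau_i^*\mathcal{Z}_i-\mathcal{Z}_i(0)\big)$$
has member $\mu z_j$ at $a_j$. It is defined over a finite Galois extension $k'$ of $k$. By the definition of a marking, each of its conjugates also has member $\mu z_j$ at $a_j$. If we regard its curve as a $k$-scheme, we get a weighted pencil over $k$ with member $[k':k]\mu z_j$ at $a_j$.
\end{proof}

We want to place this weighted pencil on a surface, in such a way that the positive and negative points which cancel on $Y$ also cancel on the surface. The next lemma glues these points together and creates only plane singularities.

\begin{Lem}\label{gluing}
The marking and the weighted pencil of Lemma \ref{weighted} can be chosen so that there is a $k$-morphism $\psi:\Gamma\to\A^N$, with $N\geq2$, having the following properties:
\begin{itemize}
\item[i)] $\psi$ vanishes at the points of $g^{-1}(a_i)$, for each $i$;
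\item[ii)] $\iota=(\varphi,\psi,g):\Gamma\to Y\times\A^N\times\A^1$ is a closed immersion over $\A^1\setminus\{a_1,\ldots,a_r\}$;
\item[iii)] if $\Gamma'=\iota(\Gamma)$ is the reduced image, the tangent spaces of the fibres of $\Gamma'\to\A^1$ have dimension at most $1$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $B$ be the coordinate ring of $\Gamma$, let $d$ be the degree of $g$ and put $s_i=t-a_i$. The $s_i$-adic completion of $B\otimes\kb$ is $\widehat B_i=\prod_P\kb[[u_P]]$, where $P$ ranges over $g^{-1}(a_i)$ and $u_P$ is a local parameter. Let $e_P\leq d$ be the ramification index at $P$. We claim that, after a pull-back, there are $y\in B$ and $c\geq1$ such that, for each $i$:
\begin{itemize}
\item[a)] $y$ vanishes at the points of $g^{-1}(a_i)$, and $s_i^c\widehat B_i\subseteq\kb[[s_i]][y]$;
\item[b)] for $P\in g^{-1}(a_i)$, the pull-back by $\varphi$ of any function vanishing at $\varphi(P)$ lies in $s_i^c\,\kb[[u_P]]$.
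\end{itemize}

Condition a) holds for some $y$ and $c$ without any pull-back. Since $k$ is infinite and perfect, we can choose $y\in B$ with $y\equiv\lambda_Pu_P\pmod{u_P^2}$ at all these points, where $(\lambda_P)$ lies in any prescribed non-empty Zariski open set. If $\lambda_P\neq0$, then $y$ generates $\kb[[u_P]]$ over $\kb[[s_i]]$. Its minimal polynomial is an Eisenstein polynomial with constant term congruent to $\gamma_P\lambda_P^{e_P}s_i$ modulo $s_i^2$, where $\gamma_P\in\kb^*$ does not depend on $y$. For general $(\lambda_P)$ these polynomials are distinct. Then $y$ generates $\widehat B_i[1/s_i]$ over $\kb((s_i))$, which gives a).

If $g$ is \'etale over the $a_i$, we can take $c=d$. Indeed, take $u_P=s_i$ and distinct $\lambda_P$, and let $y_P\in\kb[[s_i]]$ be the components of $y$. Then $\prod_{Q\neq P}(y-y_Q)$ has order $d-1$ in the factor of $P$ and is zero in the other factors.

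Suppose that $k$ has characteristic $0$. Let $e\geq d^2$ be a multiple of $d!$. By interpolation there is $\tau\in k[t]$ with $\tau\equiv a_i+s_i^e\pmod{s_i^{e+1}}$ for each $i$. The pull-back by $\tau$ has the same degree and the same members at the $a_i$. By Abhyankar's lemma it is \'etale over the $a_i$, and each old parameter $u_P$ has order $e/e_P\geq d$ at the points above $P$. So a) and b) hold for the pull-back, with $c=d$ and a new choice of $y$.

Suppose that $k$ has characteristic $p$. Take $y$ and $c$ as in a), and let $q\geq cd$ be a power of $p$. Since $g$ is generically \'etale, the pull-back by $t^q$ is given by the extension $k[t^{1/q}]\subset B^{1/q}$. We use the marking $(a_i^{1/q})$. Taking $q$-th roots, we see that a) holds for $y^{1/q}$ with the same $c$, and that the ramification indices are unchanged. The old parameter $u_P$ now has order $q\geq ce_P$, so b) holds. This proves the claim.

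Let $h=\prod_i s_i\in k[t]$, let $b_1,\ldots,b_d$ be a basis of $B$ over $k[t]$, and put $\psi=(y,h^cb_1,\ldots,h^cb_d)$. The morphism $\iota$ is finite because $g$ is, and i) and ii) are clear. Since $\Gamma$ is a smooth curve, ii) implies iii) away from the $a_i$.

Let $x$ be a point of $\Gamma'$ above $a_i$. Its complete local ring is the subring of $\prod_{\iota(P)=x}\kb[[u_P]]$ which is topologically generated by $s_i$, by $y$, by the $h^cb_j$ and by the pull-backs of local parameters of $Y$. By a) and b), the generators of the last two kinds lie in $\kb[[s_i]][y]$. So this local ring equals $\kb[[s_i]][y]$, and the local ring of the fibre at $x$ is generated by $y$.
\end{proof}

To construct the surface we use the following theorem of Benoist \cite[\S1]{Ben}. Let $P$ be an irreducible closed subvariety of dimension at least $2$ of a projective space over $\kb$, and let $d\geq2$. In the space of forms of degree $d$, those whose zero set in $P$ is not irreducible of dimension $\dim P-1$ form a set of codimension at least $d-1$.

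\begin{Lem}\label{surface}
Let $P$ be a geometrically irreducible closed subvariety of dimension $n\geq2$ of a projective space over $k$, and let $P^{\rm sm}$ be its smooth locus. Let $\Gamma'\subset P^{\rm sm}\times\A^1$ be a subscheme which is finite, flat and generically \'etale over $\A^1$, and whose fibres have tangent spaces of dimension at most $1$. Then there are $n-1$ forms with coefficients in $k[t]$ whose zero scheme $S\subset P\times\A^1$ satisfies:
\begin{itemize}
\item[i)] $S$ contains $\Gamma'$, and $S\to\A^1$ is smooth at the points of $\Gamma'$;
\item[ii)] for every $a\in\kb$, the fibre $S_a$ is irreducible of dimension $1$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $m$ be the degree of $\Gamma'$ over $\A^1$, and let $V$ be the space of forms of degree $d$, where $d\geq m+n$ and $d\geq(n-1)m+3$. Recall that a finite subscheme of length at most $d+1$ imposes independent conditions on $V$. Hence the map of free $k[t]$-modules $V\otimes k[t]\to H^0(\Gamma',\OO(d))$ is surjective. Its kernel is free, and the fibre of the kernel at $a$ is the space $V_a$ of forms vanishing on $\Gamma'_a$, which has codimension $m$. So the tuples $(a;F_1,\ldots,F_{n-1})$ with $F_j\in V_a$ form an affine space $\mathbb{E}\cong\A^1\times\A^{\ell}$ over $k$. We remove two constructible subsets from $\mathbb{E}$.

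The first consists of the tuples whose zero set in $P$ is not an irreducible curve. Applying Benoist's theorem to one form after another, we see that such tuples have codimension at least $d-1$ in $V^{n-1}$. Therefore they have codimension at least $d-1-(n-1)m\geq2$ in each $V_a^{n-1}$.

The second consists of the tuples whose differentials are linearly dependent at some point $x$ of $\Gamma'_a$. Let $N_x$ be the annihilator of the tangent space of $\Gamma'_a$ in the cotangent space of $P$ at $x$. The union of $\Gamma'_a$ and the first infinitesimal neighborhood of $x$ in $P$ has length at most $m+n$. So the map $V_a\to N_x$, $F\mapsto dF(x)$, is surjective. Now $\dim N_x=n$ if $\Gamma'_a$ is reduced at $x$, and $\dim N_x=n-1$ otherwise. Linear dependence of $n-1$ vectors has codimension $2$ in the first case and codimension $1$ in the second. The second case occurs for only finitely many $a$.

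Thus the closure of the union of the two subsets has codimension at least $2$ in $\mathbb{E}$. A general line defined over $k$ misses this closure and projects isomorphically onto $\A^1$. This line gives the required forms.
\end{proof}

\begin{Thm}\label{pencil}
Let $Y$ be a smooth, geometrically connected, quasi-projective variety over an infinite perfect field $k$. Let $z_1,\ldots,z_r$ be distinct non-zero effective zero-cycles on $Y_{\kb}$ which are permuted by $G$ and have the same class in $H(Y)$. Then there are a marking $a_1,\ldots,a_r$, an integer $\nu\geq1$ and a pencil $(C,g,\varphi)$ over $k$, with $C$ geometrically connected, such that for each $i$:
\begin{itemize}
\item[i)] $\varphi_*g^*(a_i)=\nu z_i$;
\item[ii)] $\varphi$ is injective on the set $g^{-1}(a_i)$.
\end{itemize}
\end{Thm}
\begin{proof}
Take the weighted pencil and the morphism $\iota$ of Lemma \ref{gluing}. Let $\overline Y$ be a projective closure of $Y$. We apply Lemma \ref{surface} to $P=\overline Y\times\PP^N$ and $\Gamma'=\iota(\Gamma)$. The morphism $S\to\A^1$ is proper and its fibres are irreducible of dimension $1$, so $S$ is geometrically irreducible. We give $S$ its reduced structure, which changes nothing near $\Gamma'$.

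Let $\partial$ be the complement in $S$ of $Y\times\A^N\times\A^1$. It is disjoint from $\Gamma'$. It meets every fibre $S_a$, because $n-1$ forms have a common zero on the $(n-1)$-dimensional projective variety $\overline Y\times(\PP^N\setminus\A^N)$.

Since $S$ is smooth along $\Gamma'$, the cycle $E=\iota_*(w\cdot\Gamma)$ is a Cartier divisor on $S$. By the projection formula, its restriction to $S_a$ is the image under $\iota$ of the weighted fibre of $\Gamma$ at $a$. By Lemma \ref{gluing} i), we get
\begin{equation}\label{restriction}
E|_{S_{a_i}}=\mu\,(z_i\times\{0\}).
\end{equation}
So the line bundle $\mathcal{L}=\OO_S(E)$ has degree $\mu\deg z_1>0$ on every fibre. As the fibres are irreducible, $\mathcal{L}$ is ample on each of them. Hence $\mathcal{L}$ is relatively ample, and it is ample because $\A^1$ is affine.

Let $T=\partial\cup S_{a_1}\cup\dots\cup S_{a_r}$, a reduced closed subscheme defined over $k$, and let $\mathcal{I}$ be its ideal sheaf. Let $\theta$ be the canonical rational section of $\mathcal{L}$, with divisor $E$. Although $\theta$ may have poles on $S$, its restriction to $T$ is regular. Indeed, away from $\Gamma'$ it has neither zeros nor poles. Near a point of $\Gamma'\cap T$, the scheme $T$ is a smooth curve $S_{a_i}$, and the divisor (\ref{restriction}) of the restriction of $\theta$ is effective.

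For $j$ large we have $H^1(S,\mathcal{I}\mathcal{L}^j)=0$, so $(\theta|_T)^j$ extends to a global section $\theta_0$ of $\mathcal{L}^j$. For $j$ large there is also a finite-dimensional $k$-subspace $\Lambda\subset H^0(S,\mathcal{I}\mathcal{L}^j)$ which generates $\mathcal{I}\mathcal{L}^j$ and embeds $S\setminus T$ in a projective space. Let $Z$ be the zero scheme of a general element of $\theta_0+\Lambda$. Then $Z$ is disjoint from $\partial$, and
\begin{equation}\label{fibre of Z}
Z|_{S_{a_i}}=j\mu\,(z_i\times\{0\}).
\end{equation}
Each fibre $S_a$ is irreducible and meets $\partial$, so it meets $Z$ in a finite set. Hence $Z$ is finite over $\A^1$. Since $Z\cap\partial=\emptyset$, the first projection maps $Z$ to $Y$.

By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, $Z\setminus T$ is geometrically irreducible. The same holds for $Z$, which has pure dimension $1$ and meets $T$ in a finite set. At a point of this finite set, $S$ is smooth and $\mathcal{I}$ is generated by some $t-a_i$. So some element of $\Lambda$ has non-zero differential there, and the general $Z$ is smooth there.

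Let $C$ be the normalization of $Z_{\rm red}$, with its projections $g$ to $\A^1$ and $\varphi$ to $Y$. The map $C\to Z$ is an isomorphism near the fibres over the $a_i$. Therefore (\ref{fibre of Z}) gives i) and ii), with $\nu=j\mu$.
\end{proof}

\begin{Cor}\label{torsion}
Let $x_1,\ldots,x_r$ be distinct points of a smooth connected projective variety $Y$ over an algebraically closed field. The following conditions are equivalent:
\begin{itemize}
\item[i)] The $x_i$ have the same class in $CH_0(Y)\otimes\Q$.
\item[ii)] There are a smooth connected projective curve $\Cb$, a morphism $\varphi:\Cb\to Y$ and points $P_i\in\Cb$ with $\varphi(P_i)=x_i$, such that all the differences $P_i-P_j$ are torsion in the Jacobian of $\Cb$.
\end{itemize}
\end{Cor}
\begin{proof}
$i)\Rightarrow ii)$. Apply Theorem \ref{pencil} with $z_i=x_i$. Then $g^*(a_i)=\nu P_i$ for a single point $P_i$. On the smooth completion $\Cb$ of $C$, the function $(g-a_i)/(g-a_j)$ has divisor $\nu(P_i-P_j)$.

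$ii)\Rightarrow i)$. Push forward by $\varphi$.
\end{proof}

\begin{Rem}
The classical form of rational equivalence says that, for equivalent effective zero-cycles $z_1,z_2$ on a projective variety, there is an effective cycle $z$ such that $z_1+z$ and $z_2+z$ lie on a rational curve in a symmetric power (see \cite{Mum} and \cite[\S1.6]{Ful}). This is not enough for our purposes, since the points of $z$ need not be integral. Theorem \ref{pencil} removes $z$ at the price of a multiple. It is an analogue for zero-cycles of the passage from chains of rational curves to a single rational curve in \cite{KMM}. The device of extending a section which does not vanish on the boundary comes from \cite{MB}. Hypersurfaces over an affine base which contain a given subscheme are studied in \cite{GLL}.
\end{Rem}

\section{Main result}

In this section $D$ is a Pr\"ufer domain of dimension at most one, and $K,\Kb,\Db,\WW$ are as in the introduction. We denote by $M_W$ the maximal ideal of $W\in\WW$. The ring $\Db$ is again a Pr\"ufer domain of dimension at most one, and the elements of $\WW$ are its localizations at prime ideals (see \cite[\S\S22, 26]{Gil}). With the Zariski topology, $\WW$ is homeomorphic to $\Spec(\Db)$.

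\begin{Def}
Let $Y$ be a variety over $\Kb$. A \emph{chart} is an open subset $U\subseteq Y$ together with finitely many regular functions on $U$. A \emph{Skolem datum} on $Y$ is a finite set of charts whose open sets cover $Y$. For $W\in\WW$ we put
$$\Omega_W=\bigcup_{(U;f_1,\ldots,f_m)}\{x\in U\mid f_1(x),\ldots,f_m(x)\in W\},$$
where the union is over the charts. A \emph{solution} is a point of $\bigcap_{W\in\WW}\Omega_W$.
\end{Def}

The basic example is the geometric generic fibre $Y$ of a separated $D$-scheme $\mathcal{Y}$ of finite type. The charts come from a finite affine open cover of $\mathcal{Y}$, with generators of the coordinate rings. Then $\Omega_W=\mathcal{Y}(W)$, and the set of solutions is $\mathcal{Y}(\Db)$. Indeed, a solution extends to a neighborhood of each point of $\Spec(\Db)$, and these extensions agree because $\mathcal{Y}$ is separated.

A Skolem datum can be pulled back by any morphism, and the sets $\Omega_W$ are then replaced by their preimages. For a fixed point $x$, the set $\{W\in\WW\mid x\in\Omega_W\}$ is open. The next lemma is a form of the continuity of roots which is uniform in $W$.

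\begin{Lem}\label{continuity}
Let $Z$ be a variety over $\Kb$ with a Skolem datum, and let $g:Z\to\A^n$ be a finite morphism. Put $\Omega'_W=\{a\in\Kb^n\mid g^{-1}(a)\subseteq\Omega_W\}$.
\begin{itemize}
\item[i)] There is a non-zero $s\in D$ such that $W^n\subseteq\Omega'_W$ whenever $s\notin M_W$.
\item[ii)] For each $a\in\Kb^n$ there is a non-zero $\delta\in D$ such that, for all $W\in\WW$, if $a\in\Omega'_W$ and the coordinates of $b-a$ lie in $\delta M_W$, then $b\in\Omega'_W$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $B$ be the coordinate ring of $Z$. It is integral over $\Kb[g_1,\ldots,g_n]$.

i) Cover $Z$ by finitely many principal open sets $\{u_j\neq0\}$, each contained in a chart. Write $\sum u_jv_j=1$, and write each function of the chart chosen for $u_j$ as $b/u_j^e$ with $b\in B$. For a suitable $s$, the finitely many elements $u_j,v_j,b$ are integral over $\Db[1/s][g_1,\ldots,g_n]$. If $s\notin M_W$ and $g(x)\in W^n$, their values at $x$ lie in $W$. Then some $u_j(x)$ is a unit of $W$, so $x\in\Omega_W$.

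ii) We may suppose that $a=0$. Let $x_1,\ldots,x_m$ be the points of $g^{-1}(0)$. For each $l$, choose $w_l\in B$ with $w_l(x_l)=1$ which vanishes at the other points of $g^{-1}(0)$ and on the complement of each chart containing $x_l$. After replacing $w_l$ by a power, for each function $f$ of such a chart, $w_l\cdot(f-f(x_l))$ agrees on $\{w_l\neq0\}$ with an element of $B$ which vanishes on $g^{-1}(0)$.

Let $\beta$ be one of these finitely many elements, or $1-\sum_lw_l$. By the Nullstellensatz, $\beta^e=\sum_i g_i\gamma_i$ for some $e\geq1$ and $\gamma_i\in B$. Choose $\delta$ so that all the elements $\delta\gamma_i$ obtained in this way are integral over $\Db[g_1,\ldots,g_n]$.

Suppose that the coordinates of $g(x)$ lie in $\delta M_W$. Then $\delta\gamma_i(x)\in W$, so $\beta(x)\in M_W$ for each $\beta$. In particular $w_l(x)\notin M_W$ for some $l$. It follows that $x$ lies in each chart containing $x_l$, and that $f(x)-f(x_l)\in M_W$ for the functions of these charts. Hence $x_l\in\Omega_W$ implies $x\in\Omega_W$.
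\end{proof}

\begin{Thm}\label{main}
Let $D$ be a Pr\"ufer domain of dimension at most one, and let $Y$ be a smooth connected quasi-projective variety over $\Kb$ with a Skolem datum. Then, in $H(Y)$,
$$\Conv\Big(\bigcap_{W\in\WW}\Omega_W\Big)=\bigcap_{W\in\WW}\Conv(\Omega_W).$$
In particular, a solution exists if and only if the sets $\Conv(\Omega_W)$ have a common element. In this case the solutions are Zariski dense in $Y$.
\end{Thm}
\begin{proof}
The left hand side is clearly contained in the right hand side. Let $\xi$ belong to the right hand side. For each $W$, it is represented by an effective rational cycle supported in $\Omega_W$, and the same cycle works in a neighborhood of $W$. Since $\WW$ is quasi-compact, we find distinct effective cycles $z_1,\ldots,z_r$ with integer coefficients, whose classes are one and the same positive multiple of $\xi$, such that the open sets
$$\WW_i=\{W\in\WW\mid z_i\textnormal{ is supported in }\Omega_W\}$$
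cover $\WW$. Let $(C,g,\varphi)$ and $a_1,\ldots,a_r$ be given by Theorem \ref{pencil}, with $k=\Kb$. We pull the datum back to $C$ and apply Lemma \ref{continuity} to $g$. We have $a_i\in\Omega'_W$ for $W\in\WW_i$. Choose $s$ as in part i) of the lemma. After replacing it by a multiple, we may suppose that $sa_i\in\Db$ and that $s$ is divisible by the element $\delta$ attached to $a_i$, for each $i$.

The ring $\Db/s^3\Db$ has dimension at most zero, so its spectrum $\mathfrak{S}=\{W\mid s\in M_W\}$ is a profinite space. Hence $\mathfrak{S}$ is a disjoint union of open and closed sets $\mathfrak{S}_i\subseteq\WW_i$. Let $e_i\in\Db$ lift the corresponding idempotents of $\Db/s^3\Db$, and put
$$a=e_1a_1+\dots+e_ra_r.$$
If $W\notin\mathfrak{S}$, then $a\in s^{-1}\Db\subseteq W\subseteq\Omega'_W$. If $W\in\mathfrak{S}_i$, then $e_i-1$ and the $e_j$ with $j\neq i$ lie in $s^3W$. So $a-a_i\in s^2W\subseteq sM_W$, and again $a\in\Omega'_W$. Thus all the points of the member $\varphi_*g^*(a)$ are solutions. This member has the same class as $\nu z_1$. Dividing it by its degree, we see that $\xi$ is a convex combination of classes of solutions.

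Finally, let $x$ be a solution and let $x'\neq x$ be a point of $Y$. Choose an irreducible curve in $Y$ through $x$ and $x'$, and let $\Cb$ be the smooth completion of its normalization, with a point $P$ above $x$. By the Riemann--Roch theorem there is a non-constant function on $\Cb$ whose only pole is $P$ and which vanishes wherever the map to $Y$ is undefined. Its inverse $g$ defines a pencil on $Y$, with curve $\Cb\setminus g^{-1}(\infty)$, whose member at $0$ is a multiple of $x$. With $s$ and $\delta$ as in Lemma \ref{continuity}, the members at the points of the infinite set $s\delta\Db$ consist of solutions. So $x'$ is in the closure of the set of solutions.
\end{proof}

Any variety over $\Kb$ is a finite union of smooth connected affine subvarieties, to which a datum can be restricted. Hence Theorem \ref{main} gives a criterion for $\mathcal{Y}(\Db)\neq\emptyset$ for every separated $D$-scheme $\mathcal{Y}$ of finite type. It does not reprove the theorems of Rumely and Moret-Bailly, which say that the convex hulls meet under condition (T) as soon as they are non-empty. The idea of joining local points by an affine line and then approximating on that line is familiar from strong approximation; see for example \cite{CZ}.

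We say that \emph{Rumely's principle holds for $Y$ over $D$} if each Skolem datum on $Y$ with all the $\Omega_W$ non-empty has a solution. The following is immediate.

\begin{Cor}\label{trivial}
Let $Y$ be a smooth connected quasi-projective variety over $\Kb$. If $H(Y)=\Q$, then Rumely's principle holds for $Y$ over $D$.
\end{Cor}

The hypothesis holds when any two points are joined by a chain of images of $\A^1$. Examples are rationally chain connected projective varieties, homogeneous spaces of semisimple groups, and complements of closed sets of codimension at least $2$ in $\A^n$. It also holds for some varieties which are not uniruled, such as Enriques surfaces in characteristic zero \cite{BKL}. We now show that it cannot be weakened.

\begin{Cor}\label{complex}
Let $Y$ be a smooth connected quasi-projective variety over $\C$. The following conditions are equivalent:
\begin{itemize}
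\item[i)] $H(Y)=\Q$.
\item[ii)] Rumely's principle holds for $Y_{\Kb}$ over every one-dimensional Pr\"ufer domain $D\supset\C$.
\item[iii)] Rumely's principle holds for $Y_{\Kb}$ over $D=\C[X]$.
\end{itemize}
\end{Cor}
\begin{proof}
$i)\Rightarrow ii)$. By Corollary \ref{trivial} it is enough to show that $H(Y_{\Kb})=\Q$. The variety $Y$ is defined over a countable field $k_0\subset\C$. Two given points of $Y(\Kb)$ are defined over a countable field $k_1\supseteq k_0$, which embeds in $\C$ over $k_0$. Over $\C$ the two points are related by finitely many pencils. These are defined over a countable extension of $k_1$, which embeds in $\Kb$ over $k_1$.

$ii)\Rightarrow iii)$. Clear.

$iii)\Rightarrow i)$. Let $x_0,x_1\in Y(\C)$. Take a finite affine open cover $(U_j)$ of $Y$ with $x_0\in U_0$ and $x_1\in U_1$, and let $f_j$ be a tuple of generators of the coordinate ring of $U_j$. Consider the charts
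$$\Big(U_j;\,f_j,\frac{1}{X(X-1)}\Big),\qquad\Big(U_0;\,\frac{f_0-f_0(x_0)}{X},\frac{1}{X-1}\Big),\qquad\Big(U_1;\,\frac{f_1-f_1(x_1)}{X-1},\frac1X\Big).$$
Each $\Omega_W$ contains $x_0$ or $x_1$, so there is a solution. It is a point of $Y$ with values in the integral closure of $\C[X]$ in a finite extension of $\C(X)$, that is, a pencil on $Y$. Its members at $0$ and $1$ are multiples of $x_0$ and $x_1$. Hence these two points have the same class.
\end{proof}

By the theorems of Mumford and Roitman \cite{Mum,Roi}, condition iii) therefore fails for every smooth projective variety with a non-zero holomorphic form of positive degree. For a surface with no such form, condition i) is the conclusion of Bloch's conjecture with rational coefficients.

\begin{Rem}\label{convexity}
Suppose that, for each prime $p$, we are given a finite set $E_p\subset\overline{\Z_p}$, possibly empty, of elements transcendental over $\Q$. Put $D=\Q[X]\cap\bigcap_p\bigcap_{\alpha\in E_p}W_{p,\alpha}$. The localization of $D$ at $\Z\setminus p\Z$ is a Dedekind domain for each $p$ (see \cite{EH,PerDed}), so Theorem \ref{main} applies to $D$.

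The obstruction already appears when only two valuation domains are involved. Let $\alpha\in1+p\Z_p$ and $\beta\in p\Z_p$ be transcendental, and let $D=\Q[X]\cap W_{p,\alpha}\cap W_{p,\beta}$. On $Y=\A^1\setminus\{0\}$, with coordinate $y$, take the three charts
$$(Y;\,y,\,1/y,\,1/p),\qquad(Y;\,y,\,1/y,\,1/(X-1)),\qquad(Y;\,y/p,\,p^2/y,\,1/X).$$
Above $W_{p,\alpha}$, the condition is that the value of $y$ lies between those of $p$ and $p^2$. At all other $W$, the condition is that $y$ is a unit. The norm of a solution would be a unit of $\Q[X]$, hence a constant, which is a unit in $W_{p,\beta}$ but not in $W_{p,\alpha}$. So there is no solution.

On the other hand, the monic quadratic polynomials with constant term $p^2$ give a pencil which shows that $[1]=2[p]-[p^2]$ in $H(Y)$. So the class $[1]$ lies in the affine span of every $\Omega_W$. Thus convex hulls cannot be replaced by affine spans.
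\end{Rem}

\begin{Rem}\label{dimension two}
Theorem \ref{main} fails for the two-dimensional Pr\"ufer domain $\Int(\Z)$, even for $Y=\A^1$. The reason is that the valuation domains $W_{2,0}$ and $W_{3,0}$ have rank two and have the common overring $\Q[X]_{(X)}$ (see \cite[Proposition 2.2]{Per}). Take the charts $(\A^1;\,1/2,\,y/X)$ and $(\A^1;\,1/3,\,(y-1)/X)$. Each $\Omega_W$ contains $0$ or $1$. Let $W_0$ be an extension of $\Q[X]_{(X)}$ to $\Kb$, and let $W_2,W_3\subset W_0$ be extensions of $W_{2,0},W_{3,0}$. The elements of $\Omega_{W_2}$ are congruent to $1$ modulo $M_{W_0}$, and those of $\Omega_{W_3}$ are congruent to $0$. So there is no solution.
\end{Rem}

\section{Solutions with prescribed splitting}

To control the splitting of a prime, we have to replace the multiple points produced by Theorem \ref{pencil} with distinct rational points. Over a local field this can be done using the compactness of the Jacobian, as in \cite{MB}. The next two lemmas are a substitute for compactness. In both, $F$ is a field of characteristic zero which is henselian for a non-trivial valuation and is not formally real. We use the implicit function theorem over $F$. We also use the theorem of Joly \cite{Jol} that, in a field which is not formally real, $-1$ is a sum of $m$-th powers for every $m\geq1$.

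\begin{Lem}\label{power sums}
For each $l\geq1$ there is $n_0\geq1$ such that, for each positive multiple $n$ of $n_0$, there are distinct $b_1,\ldots,b_n\in F^*$ with $\sum_ib_i^m=0$ for $m=1,\ldots,l$.
\end{Lem}
\begin{proof}
For a finite multiset $A$ in $F$, put $\Phi_A(T)=|A|^{-1}\sum_{b\in A}\exp(bT)\in F[[T]]$. If $A+A'$ denotes the multiset of all sums, then $\Phi_{A+A'}=\Phi_A\Phi_{A'}$. Suppose that $\Phi_A\equiv1\pmod{T^m}$, and write $1+c_1^m+\dots+c_j^m=0$. Then $A'=A+c_1A+\dots+c_jA$ satisfies
$$\Phi_{A'}(T)=\Phi_A(T)\Phi_A(c_1T)\cdots\Phi_A(c_jT)\equiv1\pmod{T^{m+1}}.$$
Starting from $\{0,1,\ldots,l\}$, we obtain a multiset with at least $l+1$ distinct elements whose first $l$ power sums vanish. Let $n_0$ be its size.

By repeating its elements we get an $F$-point $b$ of the scheme in $\A^n$ defined by the first $l$ power sums. This point is smooth, by the Vandermonde determinant. If $b_i=b_j$ with $i\neq j$, the difference of the $i$-th and $j$-th basis vectors is a tangent vector at $b$. For each $i$ there is a tangent vector with non-zero $i$-th coordinate, because the other coordinates of $b$ take at least $l$ distinct values. So the component through $b$ is not contained in any of the hyperplanes $x_i=x_j$ or $x_i=0$. Since $F$ is henselian, the $F$-points are Zariski dense in this component, and the claim follows.
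\end{proof}

\begin{Lem}\label{spreading}
Let $\Cb$ be a smooth, projective, geometrically connected curve over $F$, let $\partial$ be a reduced divisor on $\Cb$, and let $P\in\Cb(F)\setminus\partial$. There is $n_0\geq1$ with the following property. For each positive multiple $n$ of $n_0$ and each neighborhood of $P$ in $\Cb(F)$, there are distinct points $P_1,\ldots,P_n$ in this neighborhood and a function $f\in F(\Cb)$ such that $f=1$ on $\partial$ and $\dv(f)=P_1+\dots+P_n-nP$.
\end{Lem}
\begin{proof}
Let $l$ be twice the genus plus $\deg\partial$, and take $n_0$ and $b_1,\ldots,b_n$ from Lemma \ref{power sums}. By Newton's identities, $\prod_i(T-b_i)=T^n+\sum_{l<j\leq n}c_jT^{n-j}$. Let $u\in F(\Cb)$ be a local parameter at $P$. By the Riemann--Roch theorem, for each $j>l$ there is $f_j\in H^0(\Cb,\OO(jP-\partial))$ such that $h_j=u^jf_j$ takes the value $1$ at $P$. For $\varepsilon\in F^*$ put
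$$f=1+\sum_{l<j\leq n}c_j\varepsilon^jf_j.$$
Then $f=1$ on $\partial$, and the polar divisor of $f$ is $nP$. Consider the equations
$$u(x)=\varepsilon b,\qquad b^n+\sum_{l<j\leq n}c_jh_j(x)b^{n-j}=0$$
in the unknowns $(x,b)\in\Cb\times\A^1$. For $\varepsilon=0$ they have the solutions $(P,b_i)$, at which the Jacobian matrix is invertible. So for small $\varepsilon\neq0$ they have $F$-rational solutions $(P_i,b_i')$ close to these. The values $u(P_i)=\varepsilon b'_i$ are distinct and non-zero, and the second equation says that $f(P_i)=0$. Since $f$ has degree $n$, it has no other zeros.
\end{proof}

Now let $D$ be a Dedekind domain of characteristic zero. Let $Y$ be a smooth, geometrically connected, quasi-projective variety over $K$, with a Skolem datum defined over $K$. Let $\Sigma$ be a finite set of maximal ideals of $D$. For each $v\in\Sigma$, fix $W_v\in\WW$ above $v$, and let $K_v\subset\Kb$ be its decomposition field, which is a henselization of $K$. Fix also a Galois extension $L_v$ of $K_v$ in $\Kb$, and a subset $O_v\subseteq Y(L_v)$ which is open for the $v$-adic topology and stable under $\Gal(\Kb/K_v)$. Put
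$$\Omega^{\Sigma}_W=\begin{cases}\sigma(O_v),&\textnormal{if }W=\sigma(W_v),\textnormal{ with }v\in\Sigma\textnormal{ and }\sigma\in\Gal(\Kb/K),\\ \Omega_W,&\textnormal{if }W\textnormal{ does not lie above }\Sigma.\end{cases}$$
A point $x$ lies in all the sets $\Omega_W^{\Sigma}$ if it is integral outside $\Sigma$ and all its conjugates lie in each $O_v$. When $L_v=K_v$, this implies that $v$ splits completely in $K(x)$.

\begin{Thm}\label{split}
Suppose that the residue field of each $v\in\Sigma$ is not formally real. Then
$$\bigcap_{W\in\WW}\Omega_W^{\Sigma}\neq\emptyset\iff\bigcap_{W\in\WW}\Conv(\Omega_W^{\Sigma})\neq\emptyset.$$
In particular, if $H(Y)=\Q$, the sets $\Omega_W^{\Sigma}$ have a common point as soon as each of them is non-empty.
\end{Thm}
\begin{proof}
One implication is clear. The intersection on the right is convex and Galois stable, and each class has a finite orbit. So if it is non-empty, it contains a Galois invariant class $\xi$.

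Apply Theorem \ref{main} to the overring of $D$ whose spectrum is $\Spec(D)\setminus\Sigma$, and average over the Galois group. We obtain an effective cycle $z_0$ of class $\xi$, defined over $K$, which is supported in $\Omega_W$ for all $W$ not above $\Sigma$. For $v\in\Sigma$, averaging over $\Gal(\Kb/K_v)$ gives an effective cycle $z_v$ of class $\xi$, defined over $K_v$ and supported in $O_v$.

We clear denominators and apply Theorem \ref{pencil}, with $k=K$, to the set of all the conjugates of these cycles. We get a pencil $(C,g,\varphi)$ over $K$, with marked points $a_0\in K$ and $a_v\in K_v$. The group $\Gal(\Kb/L_v)$ permutes the points of $g^{-1}(a_v)$ and fixes their images in $Y$. By Theorem \ref{pencil} ii), these points are $L_v$-rational.

Let $\Cb$ be the smooth completion of $C$, let $\partial=\Cb\setminus C$ and let $E=g^*(a_0)$. The function $(g-a_v)/(g-a_0)$ is equal to $1$ on $\partial$ and has divisor $g^*(a_v)-E$. By Hensel's lemma, $K_v$ is not formally real. For one point $P$ in each $\Gal(\Kb/K_v)$-orbit of $g^{-1}(a_v)$, apply Lemma \ref{spreading} over $F=K_v(P)\subseteq L_v$ and take the norm of the resulting function to $K_v(\Cb)$. We use neighborhoods so small that they and their conjugates are pairwise disjoint and map into $O_v$.

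Multiplying these norms by the $n$-th power of $(g-a_v)/(g-a_0)$, we obtain the following. For $n$ sufficiently divisible and for each $v\in\Sigma$, there is $f_v\in K_v(\Cb)$, equal to $1$ on $\partial$, such that $\dv(f_v)+nE$ is a sum of distinct points of $C(L_v)$ which map into $O_v$. We fix such an $n$.

Let $\A$ be the affine space over $K$ of the functions $f\in H^0(\Cb,\OO(nE))$ which are equal to $1$ on $\partial$. We choose coordinates on $\A$ with origin at the constant function $1$. The closed subvariety
$$Z=\{(x,f)\in\Cb\times\A\mid x\textnormal{ is in the support of }\dv(f)+nE\}$$
is finite over $\A$ and is contained in $C\times\A$. We pull the Skolem datum back to $Z$ and apply Lemma \ref{continuity}. The origin belongs to $\Omega'_W$ for all $W$ not above $\Sigma$. Let $s$ be as in part i) of that lemma, and let $\delta$ be as in part ii) for the origin.

The field $K$ is dense in each $K_v$. By the approximation theorem for Dedekind domains, there is $f\in\A(K)$ such that:
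\begin{itemize}
\item[a)] $f$ is as close as we wish to $f_v$, for each $v\in\Sigma$;
\item[b)] the coordinates of $f$ lie in $\delta\mathfrak{p}D_{\mathfrak{p}}$, for the finitely many primes $\mathfrak{p}\notin\Sigma$ which contain $s$;
\item[c)] the coordinates of $f$ lie in $D_{\mathfrak{p}}$, for all the other primes $\mathfrak{p}\notin\Sigma$.
\end{itemize}
Let $z=\varphi_*(\dv(f)+nE)$. By b) and c), the cycle $z$ is supported in $\Omega_W$ for all $W$ not above $\Sigma$. Since $\dv(f_v)+nE$ is reduced, a) and the implicit function theorem over $L_v$ show that $z$ is supported in $O_v$. As $z$ is defined over $K$, it is supported in every $\sigma(O_v)$. So each point of $z$ lies in all the sets $\Omega_W^{\Sigma}$.
\end{proof}

\begin{Rem}
The hypothesis on the residue fields holds whenever they have positive characteristic. In particular it holds at the valuation domains $W_{p,\alpha}$ of a Dedekind domain as in Remark \ref{convexity}. It also holds at all the primes of $\C[X]$. The set $\Sigma$ may contain all the maximal ideals of $D$. So Theorem \ref{split} applies to any finite set of discrete rank one valuations of a field of characteristic zero, provided that their residue fields are not formally real.
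\end{Rem}

\end{document}
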